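\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\pGr}{{\rm pGr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{{\rm trace}}
\newcommand{\GD}{{\rm GD}}

\title{\bf The Models of \\ Grassmann Distance Degree One}
\author{Claude}
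\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
The Grassmann distance (GD) degree counts the critical points of the chordal
distance from a generic subspace to a real algebraic model in $\Gr(k,n)$.
It is known to equal one for $n$ special Schubert varieties. We prove that, up to
orthogonal transformations, no other model has GD degree one, whether smooth or singular.
In fact, every other model has at least two real critical points for an open set of data.
We also show that the GD degree of a Schubert variety is invariant under cyclic shifts
of its pivots, and we determine it for all Schubert varieties in $\Gr(3,n)$.
\end{abstract}

\section{Introduction}
\label{sec1}

Fix integers $0<k<n$. A $k$-dimensional subspace of $\RR^n$ is determined by the
orthogonal projection onto it. These matrices are the real points of the
projection Grassmannian \cite{DFRS},
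$$ \pGr(k,n) \,=\, \{\, P \in {\rm Sym}^2\CC^n \,:\, P^2 = P,\ \tr(P) = k \,\}. $$
We use the same letter for a subspace and for its projection matrix, so that
$P^\perp = \Id - P$. Orthogonality in $\CC^n$ refers to the bilinear form
$x \cdot y = x^Ty$. A complex subspace has a projection matrix if and only if it is
{\em nondegenerate}, meaning that $P \cap P^\perp = 0$. Thus $\pGr(k,n)$ is a Zariski open
subset of the Grassmannian $\Gr(k,n)$, and it contains all real points.

A {\em model} is an irreducible subvariety $\cM \subseteq \Gr(k,n)$ whose real points are
Zariski dense. Given a real data point $Q \in \Gr(k,n)$, one looks for the real point
of $\cM$ that is nearest to $Q$ in the chordal distance. Since
$\|P-Q\|^2 = 2k - 2\,\tr(PQ)$, this is the problem
\begin{equation}\label{eq:opt}
 \hbox{Maximize} \quad \tr(PQ) \quad \hbox{subject to} \quad P \in \cM_\RR .
\end{equation}
A {\em GD critical point} for $Q$ is a smooth complex point $P$ of $\cM \cap \pGr(k,n)$
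at which $\tr(PQ)$ is critical, and which is not in the {\em cut locus}
$\{P : P \cap Q^\perp \neq 0\}$. The {\em GD degree} of $\cM$ is the number of
GD critical points for generic $Q$. We do not presuppose that it is finite.

Friedman, Rosana and Sturmfels introduced this invariant for $k=2$
in \cite[Definition~4.2]{FRS}. They showed in \cite[Theorem 6.6]{FRS} that the
$n$ Schubert varieties $\cS_{12}, \cS_{23},\ldots,\cS_{n-1,n},\cS_{1n}$ have
GD degree one. Friedman, Ho\c{s}ten and Rosana \cite[Theorem 1.5]{FHR} extended this
to the $n$ Schubert varieties in $\Gr(k,n)$ with cyclically adjacent pivots.
They also proved that the other Schubert varieties in $\Gr(2,n)$ have GD degree two
\cite[Theorem 7.2]{FHR}, and they found the GD degrees of products of Grassmannians
and of rank two matroid varieties.

These results concern specific families. Here we ask which models, among all models,
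have GD degree one. Huh \cite{Huh} answered the same question for the ML degree.
A metric relative is the classical theorem of Bunt and Motzkin that a closed
subset of $\RR^n$ with unique nearest points is convex. Our main difficulty is that
uniqueness of the critical point says nothing, at first sight, about
nearest points. The optimum of \eqref{eq:opt} may be a singular point.

\begin{example}[A cusp]\label{ex:cusp}
Let $\cM \subset \Gr(2,3)$ be the curve parametrized by $P = (1,t^2,t^3)^\perp$, and let
$Q = (1,-\epsilon,\delta)^\perp$ with $|\delta| < \epsilon < 1/4$. Then
$$ \tr(PQ) \,=\, 1 + \frac{1}{1+\epsilon^2+\delta^2}\cdot
   \frac{(1-\epsilon t^2+\delta t^3)^2}{1+t^4+t^6}. $$
The last fraction is at most $1$ for real $t$. So, for an open set of data, the
optimum is attained at the cusp $t=0$. It is a rational function of these data,
and the GD degree does not count it.
\end{example}

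The article is arranged as follows. Section \ref{sec2} presents the main result,
Theorem \ref{thm:main}. It states that the $n$ Schubert varieties above
are the only models of GD degree one, up to ${\rm O}(n)$. They are also the only
models with at most one real critical point, and the only ones whose squared
distance function is rational near a smooth point. In Section \ref{sec3} we build a
variety of critical pairs $(P,Q)$ and exhibit two real branches of it.
Section \ref{sec4} compares these branches by a Lipschitz bound
(Proposition \ref{prop:lip}), and this completes the proof.

Section \ref{sec5} treats arbitrary Schubert varieties. Theorem \ref{thm:schubert} shows
that their GD degree is cyclically symmetric, monotone, and bounded independently of $n$.
This explains the list of $n$ models: it is the cyclic orbit of $\Gr(k,n)$ itself.
The theorem also identifies all Schubert varieties of GD degree less than $10$,
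and it gives all values for $k=3$.

\section{Models of Degree One}
\label{sec2}

Throughout, ``generic'' means outside a proper Zariski closed subset.

\begin{theorem}\label{thm:main}
The following are equivalent for any model $\cM \subseteq \Gr(k,n)$.
\begin{itemize}
\item[(a)] The GD degree of $\cM$ is one.
\item[(b)] Generic real data $Q$ have at most one real GD critical point.
\item[(c)] In a neighborhood of some smooth real point of $\cM$, the optimal value
of \eqref{eq:opt} is a rational function of $Q$.
\item[(d)] There is a real subspace $F$ such that
$\cM = \{P : P \subseteq F\}$ or $\cM = \{P : P \supseteq F\}$.
\end{itemize}
\end{theorem}

The two families in (d) share the whole Grassmannian and the single points. Up to
${\rm O}(n)$, they comprise $(n-k+1)+(k+1)-2 = n$ models. These are the Schubert varieties
in \cite[Theorem 6.6]{FRS} and \cite[Theorem 1.5]{FHR}. The distance to them was studied
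earlier by Ye and Lim \cite{YL}. What is new is that each of (a), (b), (c) implies (d).
The real data with two or more real GD critical points form a semialgebraic set.
Hence, for every model not listed in (d), this set has nonempty interior.

Example \ref{ex:cusp} shows why (c) is not stated for an arbitrary open set of data.
The next example shows that the theorem fails for complex subvarieties.

\begin{example}[A complex conic]
The vector $x(t) = (2t,\,2-t^2,\,\sqrt{-1}\,t^2)$ satisfies $x \cdot x = 4$.
The planes $P = x(t)^\perp$ form a smooth conic in $\Gr(2,3)$, whose point
$t = \infty$ is degenerate. For $Q = y^\perp$ with $y \cdot y = 1$, we have
$\tr(PQ) = 1 + (x\cdot y)^2/4$, and the cut locus is $x \cdot y = 0$.
The only GD critical point is the root of the linear equation $x'(t)\cdot y = 0$.
\end{example}

We next write down the critical equations. Identify $\Hom(P,P^\perp)$ with the
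space of $n \times n$ matrices $Z = P^\perp Z P$, and put
$\langle Z,Z' \rangle = \tr(Z^TZ')$. This is the tangent space of $\pGr(k,n)$ at $P$,
where $Z$ stands for the symmetric matrix $Z+Z^T$. The derivative of $\tr(PQ)$
in the direction $Z$ equals $2\langle P^\perp QP, Z\rangle$. At a smooth point $P$ of $\cM$,
let $T_P \subseteq \Hom(P,P^\perp)$ be the tangent space of $\cM$ and let $N_P$ be its
orthogonal space. Then
\begin{equation}\label{eq:crit}
 P \hbox{ is critical for } Q \quad \Longleftrightarrow \quad P^\perp Q P \in N_P .
\end{equation}
The cut locus is given by ${\rm rank}(QP) < k$. By transposing, it is also given by
$P^\perp \cap Q \neq 0$. Hence the map $(P,Q) \mapsto (P^\perp,Q^\perp)$,
which preserves distances, also preserves GD critical points.
We refer to this as {\em duality}.

For completeness, here is a short proof of the known implications.

\begin{proof}[Proof that {\rm (d)} implies {\rm (a), (b), (c)}]
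By duality, we may take $\cM = \{P \subseteq F\}$. Condition \eqref{eq:crit} reads
$(F-P)QP = 0$. Off the cut locus, $QP$ has image $Q$, so this means $FQ = PQ$.
It follows that $P$ is the image of $FQ$. Conversely, for generic $Q$, this image is
$k$-dimensional, nondegenerate and off the cut locus, since that holds when $Q \subseteq F$.
It satisfies $FQ=PQ$. This gives (a), and hence (b). For real points we have
$\tr(PQ) \leq \tr(FQ)$ on $\cM$, so the optimal value is the linear function $\tr(FQ)$.
\end{proof}

\section{The Critical Correspondence}
\label{sec3}

Let $G$ be the real Grassmannian. It is a compact manifold of dimension $D = k(n-k)$,
with Riemannian metric $\langle\,\cdot\,,\cdot\,\rangle$. We recall its geodesics from \cite{EAS}.
Let $Z = \sum_i z_i w_i u_i^T$ be a singular value decomposition of a real tangent vector at $P$,
with $u_i \in P$ and $w_i \in P^\perp$. Then $\exp_P(tZ)$ arises from $P$ by rotating each
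$u_i$ to $\cos(tz_i)u_i + \sin(tz_i)w_i$. The velocity of this geodesic has singular
values $z_i$ for all $t$. Every $Q \in G$ equals $\exp_P(Z)$ for some $Z$ with
$\pi/2 \geq z_1 \geq z_2 \geq \cdots \geq 0$. These $z_i$ are the {\em principal angles}.
They are symmetric in $P$ and $Q$. Exactly $k-\dim(P \cap Q)$ of them are nonzero,
and exactly $\dim(P \cap Q^\perp)$ of them equal $\pi/2$. Moreover,
\begin{equation}\label{eq:angles}
 \tr(PQ) = k - \sum_i \sin^2 z_i \qquad \hbox{and} \qquad
 P^\perp Q P = \sum_i \sin z_i \cos z_i \, w_i u_i^T .
\end{equation}
The second expression does not change when $z_i$ is replaced by $\pi/2 - z_i$.
We shall use this to pass from data near the model to data far away from it.

Fix a model $\cM \neq \Gr(k,n)$. Let $r \geq 1$ be the largest rank of a normal vector at
a smooth point. This is the {\em conormal rank} of Pratt \cite{Pra}. The smooth real points
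$P$ for which $N_P$ contains a real matrix of rank $r$ are open and dense among all
smooth real points. Fix a nonempty connected semialgebraic set $\cU$ of such points that is open
in $\cM_\RR$. If (c) holds, we choose $\cU$ inside the neighborhood given there.
In this section and the next, $T_P$ and $N_P$ denote real vector spaces.

Let $\cN$ be the set of pairs $(P,\nu)$, where $P \in \cU$ and $\nu \in N_P$ has
all singular values less than $1/2$. This is a connected analytic manifold of dimension $D$.
Let $\cN_r$ be its open subset where $\nu$ has rank $r$. We write $U_\nu \subseteq P$
for the row space of $\nu$ and $W_\nu \subseteq P^\perp$ for its column space.
Exchanging the former for the latter gives the subspace
$$ P^\nu \,=\, P - U_\nu + W_\nu \,\in\, G. $$
Using the function $h(x) = \frac12(1-\sqrt{1-4x})$, we define
\begin{align*}
 Q^+(P,\nu) &\,=\, P \,+\, \nu + \nu^T + h(\nu\nu^T) - h(\nu^T\nu), \\
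 Q^-(P,\nu) &\,=\, P^\nu + \nu + \nu^T - h(\nu\nu^T) + h(\nu^T\nu).
\end{align*}
To understand these matrices, let $\nu = \sum_i \sigma_i w_i u_i^T$ be a singular value
decomposition with all $\sigma_i > 0$. On the plane with basis $u_i,w_i$, the matrix $Q^\pm$ acts by
\begin{equation}\label{eq:block}
 \frac12 \begin{bmatrix} 1+c & 2t\sigma_i \\ 2t\sigma_i & 1-c \end{bmatrix},
 \qquad \hbox{where } c^2 = 1 - 4t^2\sigma_i^2 ,
\end{equation}
with $t=1$ and $\pm c > 0$. On the orthogonal complement of these planes it agrees with $P$.
The matrix \eqref{eq:block} is a projection of rank one. Hence $Q^\pm \in G$ and
$P^\perp Q^\pm P = \nu$. The principal angles between $P$ and $Q^+$ are less than $\pi/4$.
The maps $e^\pm(P,\nu) = (P,Q^\pm(P,\nu))$ are analytic embeddings of $\cN$ and of $\cN_r$,
respectively, into $G \times G$.

The {\em critical correspondence} $\Gamma$ is the Zariski closure of $e^+(\cN)$ in
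$\Gr(k,n) \times \Gr(k,n)$. It is modeled on the ED correspondence of \cite{DHOST}.
We do not claim that it contains all critical pairs.

\begin{lemma}\label{lem:gamma}
The variety $\Gamma$ is irreducible of dimension $D$, it is defined over $\RR$, and
its projection to the second factor is dominant and generically finite. Furthermore:
\begin{itemize}
\item[(i)] for generic $(P,Q) \in \Gamma$, the point $P$ is a GD critical point for $Q$;
\item[(ii)] every $(P,Q) \in \Gamma$ satisfies $\dim(P \cap Q) \geq k-r$;
\item[(iii)] $\Gamma$ contains $e^-(\cN_r)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $e^+(\cN)$ is a connected, semialgebraic, real analytic manifold of dimension $D$,
and $Q^+$ is a local diffeomorphism along $\nu = 0$. This gives the first sentence.
The pairs in $\Gamma$ with $P,Q$ nondegenerate, $P$ smooth on $\cM$ and $P \cap Q^\perp = 0$
form a Zariski open subset containing $e^+(\cN)$. On this subset, \eqref{eq:crit} is a closed
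condition, and it holds on $e^+(\cN)$. This proves (i). The condition in (ii) is also
closed and holds on $e^+(\cN)$.

For (iii), fix $(P,\nu) \in \cN_r$. Let $s_1,\ldots,s_m$ be the distinct nonzero singular
values of $\nu$, and let
$$ C \,=\, \{\, (t,c_1,\ldots,c_m) \in \CC^{m+1} \,:\,
   c_j^2 = 1-4t^2s_j^2 \hbox{ for all } j \,\}. $$
This curve is a branched cover of the $t$-line with $2^m$ sheets. A small loop around
$t = 1/(2s_j)$ changes the sign of $c_j$ only. The monodromy is therefore transitive,
and $C$ is irreducible. We define a morphism $C \to \pGr(k,n)$ by the blocks \eqref{eq:block},
with $c = c_j$ whenever $\sigma_i = s_j$. It sends the real arc where $0 < t \leq 1$ and all
$c_j > 0$ to the points $Q^+(P,t\nu)$. Hence it sends all of $C$ into the fiber of $\Gamma$
over $P$. The point with $t=1$ and all $c_j<0$ is sent to $Q^-(P,\nu)$.
\end{proof}

The three hypotheses of Theorem \ref{thm:main} will enter only through the following property.

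\begin{lemma}\label{lem:star}
Each of the conditions {\rm (a), (b), (c)} implies that
\begin{equation}\label{eq:star}
 \hbox{for generic } Q \in G, \hbox{ there is at most one } P \in G
 \hbox{ with } (P,Q) \in \Gamma. \tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
A proper subvariety of $\Gamma$ has dimension less than $D$, so it misses the fiber
over a generic $Q$. Thus (b) implies \eqref{eq:star} by Lemma \ref{lem:gamma}(i).
Also, (a) implies (b).

Assume (c), and let $f$ be the rational function given there. If $(P,Q) = e^+(P,\nu)$ with $\nu$
small, then $Q-P$ is a short normal vector to $\cM_\RR$ in ${\rm Sym}^2\RR^n$. By the
tubular neighborhood theorem, $P$ is the nearest point to $Q$. This yields the first of
the two identities
$$ \tr(PQ) = f(Q) \qquad \hbox{and} \qquad 2\,Q^\perp P Q = \nabla f(Q). $$
The second follows by differentiating, since $P$ is critical. Both hold on a nonempty open
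subset of $e^+(\cN)$, which is Zariski dense in $\Gamma$. So they are identities of
rational functions on $\Gamma$.

Take $(P,Q) \in e^+(\cN)$ with $Q$ generic, and let $(P',Q)$ be any complex point of $\Gamma$.
By genericity, $P'$ is nondegenerate and satisfies both identities.
With respect to $Q \oplus Q^\perp$, write
$$ 2P' - \Id \,=\, \begin{bmatrix} A & \xi^T \\ \xi & -B \end{bmatrix}. $$
The identities show that $\xi$, $\tr(A)$ and $\tr(B)$ are the same for $P'$ as for $P$.
From $(2P'-\Id)^2 = \Id$ we get $A^2 = \Id - \xi^T\xi$ and $B^2 = \Id - \xi\xi^T$.
For $P$ itself, the blocks $A$ and $B$ are positive definite, because all principal angles
are less than $\pi/4$. Every complex square root of a positive definite matrix is
diagonalizable with real eigenvalues, and the positive definite root is the only one of
maximal trace. Hence $P' = P$. The points $Q$ just considered are Zariski dense,
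so the generic complex fiber of $\Gamma$ is a single point.
\end{proof}

\section{A Lipschitz Bound}
\label{sec4}

In this section we assume \eqref{eq:star}. By Lemma \ref{lem:gamma}(ii), a real point
$(P,Q)$ of $\Gamma$ has at most $r$ nonzero principal angles. We can therefore define
$$ y \,=\, k - \tr(PQ) \,\in\, [0,r] \qquad \hbox{and} \qquad
   \vartheta(P,Q) \,=\, \arcsin\sqrt{y/r} \,\in\, [0,\pi/2]. $$
Although $P$ is not known to be nearest to $Q$, the angle $\vartheta$
behaves like a distance function.

\begin{proposition}\label{prop:lip}
Let $(P_0,Q_0)$ and $(P_1,Q_1)$ lie in $e^+(\cN) \cup e^-(\cN_r)$, and let $z_1,\ldots,z_r$
be the $r$ largest principal angles between $Q_0$ and $Q_1$. Then
$$ |\vartheta(P_0,Q_0) - \vartheta(P_1,Q_1)| \,\leq\,
   \sqrt{(z_1^2 + \cdots + z_r^2)/r}. $$
\end{proposition}

\begin{proof}
By resolution of singularities \cite{Hir}, there is a birational morphism
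$\tilde\Gamma \to \Gamma$, defined over $\RR$, with $\tilde\Gamma$ smooth and projective.
The real points of $\tilde\Gamma$ form a compact $D$-manifold $X$ without boundary.
Let $p,q : X \to G$ be the two projections. Proper subvarieties of $\tilde\Gamma$ meet $X$
in nowhere dense sets. So Lemma \ref{lem:gamma}(i) implies that the $1$-form
$\tr(dp \cdot q)$ vanishes on all of $X$.

We first bound the derivative of $y$ on $X$. Let $v$ be a tangent vector at a point over $(P,Q)$,
and let $Z = dq(v) \in \Hom(Q,Q^\perp)$. Then $dy(v) = -2\langle Q^\perp PQ, Z\rangle$.
Let $\theta_1,\ldots,\theta_r$ be the $r$ largest principal angles between $P$ and $Q$.
By \eqref{eq:angles}, the matrix $Q^\perp PQ$ has rank at most $r$, and its squared norm is
$$ \sum_{i=1}^r \sin^2\theta_i\cos^2\theta_i \,=\, y - \sum_{i=1}^r \sin^4\theta_i
   \,\leq\, y - \frac{y^2}{r} \,=\, \frac{y(r-y)}{r}. $$
Write $|Z|_r$ for the root mean square of the $r$ largest singular values of $Z$.
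Von Neumann's trace inequality and the Cauchy--Schwarz inequality give
$|dy(v)| \leq 2\sqrt{y(r-y)}\,|Z|_r$. For $\epsilon>0$, the function
$\vartheta_\epsilon = \arcsin\sqrt{(y+\epsilon)/(r+2\epsilon)}$ is smooth on $X$, and
\begin{equation}\label{eq:eikonal}
 |d\vartheta_\epsilon(v)| \,=\, \frac{|dy(v)|}{2\sqrt{(y+\epsilon)(r-y+\epsilon)}}
 \,\leq\, |dq(v)|_r .
\end{equation}

We next integrate this bound. Choose a proper algebraic subset $\Sigma \subset G$ such that,
over $G \setminus \Sigma$, the resolution is an isomorphism and $q$ is an injective local
diffeomorphism. Injectivity is possible by \eqref{eq:star}. The pairs $(P,Q)$ with
$Q \in \Sigma$ lie in a proper subvariety of $\Gamma$, so they are nowhere dense in the
$D$-manifolds $e^+(\cN)$ and $e^-(\cN_r)$. By continuity, we may assume $Q_0,Q_1 \notin \Sigma$.
Then $q^{-1}(Q_i)$ is a single point $x_i \in X$, and it lies over $(P_i,Q_i)$.

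By the transversality theorem \cite[Chapter 3]{Hirsch}, a shortest geodesic from $Q_0$ to $Q_1$
is a $C^1$-limit of smooth paths $\gamma : [0,1] \to G$ with the same endpoints that are
transverse to the map $q$ and to the strata of $\Sigma$. Such a path meets $\Sigma$ at only
finitely many times. The set
$$ \{\, (t,x) \in [0,1] \times X \,:\, q(x) = \gamma(t) \,\} $$
is a compact $1$-manifold, and its boundary consists of the two points $(0,x_0)$ and $(1,x_1)$.
As in the theory of the degree modulo two, these points are joined by an arc.
On this arc, the coordinate $t$ takes all but finitely many of its values only once.
Hence \eqref{eq:eikonal} yields
$$ |\vartheta_\epsilon(x_0) - \vartheta_\epsilon(x_1)|
 \,\leq\, \int_{\rm arc} |\dot\gamma(t)|_r\,|dt| \,\leq\, \int_0^1 |\dot\gamma(t)|_r\,dt . $$
Now let $\epsilon \to 0$ and let $\gamma$ tend to the geodesic, whose velocity
has singular values $z_i$.
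\end{proof}

The function $\vartheta$ runs from $0$ on one branch to $\pi/2$ on the other,
while principal angles never exceed $\pi/2$. This turns the inequality into an
incidence condition.

\begin{corollary}\label{cor:incidence}
If $P,P_0 \in \cU$ and $\nu \in N_P$ has rank $r$, then $\dim(P_0 \cap (P^\nu)^\perp) \geq r$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:lip} to $e^+(P_0,0) = (P_0,P_0)$ and $e^-(P,t\nu)$, and let
$t \to 0^+$. The second pair tends to $(P,P^\nu)$. We have $\vartheta(P_0,P_0) = 0$, and
$\vartheta(P,P^\nu) = \pi/2$ since $\tr(PP^\nu) = k-r$. So the principal angles between
$P_0$ and $P^\nu$ satisfy $z_1^2+\cdots+z_r^2 \geq r(\pi/2)^2$. This forces
$z_1 = \cdots = z_r = \pi/2$.
\end{proof}

We need one fact from linear algebra. Its block matrix argument is standard in the study of
matrix spaces of bounded rank; see Flanders \cite{Fla}. For subspaces $U \subseteq P$ and
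$W \subseteq P^\perp$, we view $\Hom(U,W)$ as the space of matrices $Z = WZU$.

\begin{lemma}\label{lem:segre}
Let $N \subseteq \Hom(P,P^\perp)$ be a real linear space of maximal rank $r \geq 1$.
Suppose that $\Hom(U_\nu,W_\nu) \subseteq N$ for all $\nu \in N$ of rank $r$.
Then $N = \Hom(U,W)$ for some $U$ and $W$.
\end{lemma}

\begin{proof}
Fix $\nu$ of rank $r$. Write any $\eta \in N$ as
$\bigl[\begin{smallmatrix} A & B \\ C & E \end{smallmatrix}\bigr]$, where $A$ is its
component in $\Hom(U_\nu,W_\nu)$. We can replace $A$ by any invertible $r \times r$ matrix
without leaving $N$. The rank bound gives $E = CA^{-1}B$ for all invertible $A$.
Hence $E=0$, and $B=0$ or $C=0$. A vector space is not a union of two proper subspaces,
so one alternative holds for all $\eta \in N$. After transposing if necessary, it is $B=0$.
Then all elements $\eta$ of rank $r$ have the same row space $U$. They span $N$,
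so $N = \sum_\eta \Hom(U,W_\eta) = \Hom(U,\sum_\eta W_\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The model $\Gr(k,n)$ satisfies (d). By Section \ref{sec2} and Lemma~\ref{lem:star},
it remains to derive (d) from \eqref{eq:star} for all other models.

Fix $P \in \cU$. We use the affine chart in which $Z \in \Hom(P,P^\perp)$ represents
the subspace $P_Z = \{x+Zx : x \in P\}$. Let $\nu \in N_P$ have rank $r$. A vector $x+Zx$ is
orthogonal to $P^\nu$ if and only if $x \in U_\nu$ and $W_\nu Zx = 0$.
Since $\dim U_\nu = r$, Corollary \ref{cor:incidence} says that
\begin{equation}\label{eq:linear}
 Z \hbox{ is orthogonal to } \Hom(U_\nu,W_\nu) \quad \hbox{whenever } P_Z \in \cU .
\end{equation}
This has two consequences. First, differentiating at $Z=0$ gives
$\Hom(U_\nu,W_\nu) \subseteq N_P$. So Lemma \ref{lem:segre} shows that $N_P = \Hom(U,W)$
with $U,W \neq 0$. Second, the matrices $Z$ in \eqref{eq:linear} are orthogonal to all
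$\nu \in N_P$ of rank $r$, and these span $N_P$. Hence $Z \in T_P$. By comparing dimensions,
we see that $\cU$ coincides with the linear space $T_P$ near the origin of the chart.

In this chart, the geodesic $\exp_P(tZ)$ has the coordinate
\begin{equation}\label{eq:tan}
 \sum_i \tan(tz_i)\,w_iu_i^T \,=\, tZ + \frac{t^3}{3}\,ZZ^TZ + O(t^5).
\end{equation}
For $Z \in T_P$, it agrees to second order with the curve $P_{tZ}$, which lies in $\cU$
for small $t$. Thus the second fundamental form of $\cU$ in $G$ vanishes at $P$.
As $P \in \cU$ was arbitrary, $\cU$ is totally geodesic. So \eqref{eq:tan} lies in $T_P$
for small $t$, and we conclude that $ZZ^TZ \in T_P$ for all $Z \in T_P$.

Suppose that $U \neq P$ and $W \neq P^\perp$. Choose unit vectors $u \in U$,
$u' \in P \cap U^\perp$, $w \in W$ and $w' \in P^\perp \cap W^\perp$. The matrix
$Z = wu'^T + w'u'^T + w'u^T$ is orthogonal to $\Hom(U,W)$, so it lies in $T_P$.
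But $w^TZZ^TZu = 1$, so $ZZ^TZ \notin T_P$. This is a contradiction.

Therefore $U = P$ or $W = P^\perp$. In the first case, $Z \in T_P$ means
$P_Z \subseteq W^\perp$. In the second case, it means $P_Z \supseteq U$.
Taking Zariski closures gives (d).
\end{proof}

\section{Schubert Varieties}
\label{sec5}

Let $E_i$ be the span of $e_i,\ldots,e_n$, and fix a $k$-subset $I$ of $\{1,\ldots,n\}$.
The Schubert cell with {\em pivots} $I$ consists of the subspaces with a basis
$(a_i)_{i \in I}$ such that $a_i \in E_i$ has nonzero $i$th coordinate. Its closure is the
Schubert variety $\cS_I$. We encode $I$ by the binary word $\omega$ of length $n$ with ones
in the positions $I$, and we write $\GD(\omega)$ for the GD degree of $\cS_I$.
All our words contain both letters. A {\em run} is a maximal string of consecutive ones,
when $\omega$ is read around a circle. Let $\beta_k$ be the coefficient of
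$(x_1\cdots x_k)^{k-1}$ in $\prod_{i<j}(x_i+x_j)^2$. The first four values are $1,2,10,152$.

\begin{theorem}\label{thm:schubert}
The GD degrees of the Schubert varieties in $\Gr(k,n)$ satisfy:
\begin{itemize}
\item[(i)] $\GD(\omega)$ is invariant under cyclic rotation of $\omega$.
\item[(ii)] $\GD(\omega) \leq \beta_{\min(k,n-k)}$, and $\GD(\omega)$ does not
increase when a letter is deleted.
\item[(iii)] If $\omega$ has one run then $\GD(\omega)=1$. If $\omega$ has two runs,
so that it is a rotation of $0^a1^b0^c1^d$ with $a,b,c,d \geq 1$, then
$$ \GD(\omega) \,=\, \binom{\min(a,b)+\min(c,d)}{\min(a,b)}. $$
\item[(iv)] If $\omega$ has at least three runs then $\GD(\omega) \geq 10$.
Equality holds if $\min(k,n-k)=3$.
\end{itemize}
\end{theorem}

For $k=2$, part (iii) recovers \cite[Theorem 7.2]{FHR}. The unrotated word $0^a1^b0^c1^d$
gives a smaller Grassmannian, which is covered by \cite[Theorem 1.3]{FHR}.
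We do not obtain a closed formula for words with three or more runs when $\min(k,n-k) \geq 4$.

\begin{example}[$k=3,\,n=6$]
The $20$ Schubert varieties fall into four cyclic classes:
\begin{center}
\begin{tabular}{clc}
\toprule
word & pivots & GD degree \\
\midrule
$000111$ & $123,\ 234,\ 345,\ 456,\ 156,\ 126$ & $1$ \\
$001011$ & $125,\ 236,\ 134,\ 245,\ 356,\ 146$ & $2$ \\
$001101$ & $124,\ 235,\ 346,\ 145,\ 256,\ 136$ & $3$ \\
$010101$ & $135,\ 246$ & $10$ \\
\bottomrule
\end{tabular}
\end{center}
The third class contains both the singular divisor $\cS_{124}$ and the plane $\cS_{256}$.
For every $n$, these four values are the only GD degrees of Schubert varieties in $\Gr(3,n)$.
\end{example}

The proof rests on rewriting the critical equations in terms of a basis of the data subspace.
For distinct $i,j \in I$, let $[i,j)$ be the arc $\{i,i+1,\ldots,j-1\}$, taken modulo $n$.
The unknowns are $k$ vectors $m_i = (m_{i1},\ldots,m_{in}) \in Q$, indexed by $i \in I$.
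The {\em arc equations} are
\begin{equation}\label{eq:arc}
 \sum_{l \in [i,j)} m_{il}\,m_{jl} \,=\, 0 \qquad
 \hbox{for all ordered pairs } i \neq j \hbox{ in } I .
\end{equation}
These are $k(k-1)$ equations on the variety $\PP(Q)^k$, which has dimension $k(k-1)$.
We call a solution {\em admissible} if $m_{ii} \neq 0$ and $m_i \cdot m_i \neq 0$ for all $i \in I$.

\begin{proposition}\label{prop:arc}
For generic $Q$, there are finitely many admissible solutions to \eqref{eq:arc}. They are in
bijection with the GD critical points on $\cS_I$, via $P = {\rm span}(E_i m_i : i \in I)$.
\end{proposition}

\begin{example}[$I = \{2,5\},\,n=5$]
The data subspace in \cite[Example 1.1]{FRS} is spanned by $m_2 = (1,1,1,1,1)$ and
$m_5 = (-2,-1,0,1,2)$. These vectors are orthogonal on both arcs $\{2,3,4\}$ and $\{5,1\}$.
The resulting subspace $P = {\rm span}(e_2+e_3+e_4,\,e_5)$ is the minimizer found there.
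Swapping $m_2$ and $m_5$ gives a second critical point, ${\rm span}(e_4-e_2,\,e_5)$.
\end{example}

To prove Proposition \ref{prop:arc}, we must rule out degenerate subspaces.
At any $P \in \Gr(k,n)$, a cotangent vector is an $n\times n$ matrix $\nu$ with columns in
$P^\perp$ and rows in $P$. Here $ca^T$ pairs with $Z \in \Hom(P,\CC^n/P)$ to give $c \cdot Za$.
Let $\Lambda$ be the conormal bundle of the smooth locus of $\cS_I$. It is irreducible of
dimension $D$. Let $B$ be an $n \times k$ matrix whose columns are an orthonormal basis of $Q$, and set
$$ \Theta \,=\, \{\, A \in \CC^{n \times k} \,:\, {\rm rank}(A) = k,\ A^T(B-A) = 0 \,\}. $$
Each $A \in \Theta$ gives a cotangent vector $\eta(A) = (P,\nu)$, where $P = {\rm image}(A)$ and
$\nu = (B-A)A^T$. A change of orthonormal basis multiplies both $A$ and $B$ on the right, and it
does not affect $\eta(A)$. If $P$ is nondegenerate, then $A = PB$ and $\nu = P^\perp QP$, and
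${\rm rank}(A) = k$ says that $P$ is off the cut locus. So the GD critical points correspond
to those $A \in \Theta$ for which $\eta(A) \in \Lambda$ and $P$ is nondegenerate.

\begin{lemma}\label{lem:generic}
For generic $Q$, only finitely many $A \in \Theta$ satisfy $\eta(A) \in \Lambda$.
For each of them, $P$ is nondegenerate and lies in the Schubert cell, and all the subspaces
$Q_i = \{x \in Q : Px \in E_i\}$ are nondegenerate.
\end{lemma}

\begin{proof}
We count dimensions in the manner of Kleiman \cite{Kle}. The complex group ${\rm SO}(n)$
preserves our problem, acts transitively on $\pGr(k,n)$, and has a dense orbit on flags.
We may therefore fix real $Q$ and $B$, and replace the flag $E_\bullet$ by $gE_\bullet$
for generic $g \in {\rm GL}(n)$.

The orbits of ${\rm GL}(n)$ on the cotangent bundle are the sets $O_s = \{{\rm rank}(\nu) = s\}$,
of dimension $D + s(n-s)$. The stabilizer of $(P,\nu)$ is connected, because it is defined in
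${\rm GL}(n)$ by the linear conditions $g(P) \subseteq P$ and $g\nu^T = \nu^Tg$.

Let $\Theta_{s,\delta} \subseteq \Theta$ be the locus where $B-A$, and hence $\nu$, has rank $s$,
and where $R = P \cap P^\perp$ has dimension $\delta$. Since $Q \subseteq P + P^\perp$,
the space $R$ is an isotropic subspace of $Q^\perp$. It depends on at most
$\delta(n-k-\delta) - \binom{\delta+1}{2}$ parameters. The subspace $K = B(\ker(B-A))$ of $Q$
has dimension $k-s$, so it depends on at most $s(k-s)$ parameters. Next,
$K \oplus R \subseteq P \subseteq R^\perp$ leaves $(s-\delta)(n-k-\delta)$ parameters for $P$.
Finally, $P$ and $K$ determine $A$ up to an element of $\Hom(Q/K,R)$, a space of
dimension $s\delta$. In total,
$$ \dim \Theta_{s,\delta} \,\leq\, s(n-s) - \binom{\delta+1}{2}. $$
Moreover, $\Theta_{s,0}$ is irreducible, being an open subset of $\{P : \dim(P \cap Q) = k-s\}$.

Let $J_{s,\delta}$ be the set of pairs $(g,A) \in {\rm GL}(n) \times \Theta_{s,\delta}$ with
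$g^{-1}\eta(A) \in \Lambda$. It is a fiber bundle over $\Theta_{s,\delta} \times (\Lambda \cap O_s)$,
and the fibers are cosets of stabilizers. Hence
$$ \dim J_{s,\delta} \,\leq\, n^2 - \binom{\delta+1}{2} - \bigl(D - \dim(\Lambda \cap O_s)\bigr). $$
This is less than $n^2$ unless $\delta = 0$ and $s$ is the generic rank $r$ on $\Lambda$.
The remaining set $J_{r,0}$ is irreducible of dimension at most $n^2$. The properties in the
lemma, taken for the flag $gE_\bullet$, define an open subset of $J_{r,0}$. This subset is
nonempty. Indeed, take a real $A \in \Theta_{r,0}$, a real point of $\Lambda \cap O_r$ over the
Schubert cell, and a real $g$ that carries this point to $\eta(A)$. All subspaces involved are then
real, hence nondegenerate. It follows that the fiber of $\bigcup J_{s,\delta}$ over a generic $g$
is finite and lies in this open subset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arc}]
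Let $P$ be a GD critical point. By Lemma \ref{lem:generic}, the $Q_i$ with $i \in I$ form a
complete flag of nondegenerate subspaces of $Q$. So $Q$ has an orthonormal basis $(m_i)_{i \in I}$,
unique up to signs, with $Q_i = {\rm span}(m_j : j \geq i)$. Use it as the columns of $B$. Put
$a_i = Pm_i$ and $c_i = m_i - a_i$, so that $\nu = \sum_i c_ia_i^T$. Each $a_i$ lies in $E_i$ and has
nonzero $i$th coordinate. The tangent vectors to the cell at $P$ are the maps $Z$ that send each
$a_i$ to an arbitrary element of $E_i$ modulo $P$. Hence $\nu$ is conormal if and only if
$c_i \perp E_i$ for all $i$, that is, $a_i = E_im_i$.

When $a_i = E_im_i$ for all $i$, the product $a_i \cdot c_j$ is zero for $i \geq j$, and it is
the sum in \eqref{eq:arc} for $i<j$. Also, the sums for $(i,j)$ and $(j,i)$ add up to
$m_i \cdot m_j$. Thus \eqref{eq:arc} holds if and only if the $m_i$ are pairwise orthogonal and
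$A^T(B-A) = 0$. So $P$ gives an admissible solution.

Conversely, an admissible solution can be scaled to an orthonormal basis of $Q$. By the two
equivalences above, the matrix $A$ with columns $E_im_i$ lies in $\Theta$ and satisfies
$\eta(A) \in \Lambda$. Its image $P$ is nondegenerate by Lemma \ref{lem:generic}, so it is a
GD critical point. Since $Pm_i = E_im_i$, the two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schubert}]
(i) The arc equations and the admissibility conditions are unchanged when $I$ and
the coordinates of $\CC^n$ are rotated together.

(ii) The multihomogeneous B\'ezout number of \eqref{eq:arc} on $(\PP^{k-1})^k$ is $\beta_k$.
It bounds the number of isolated solutions \cite{MS}. An isolated solution of a square
polynomial system persists under small perturbations, and admissibility is an open condition. Hence
\begin{equation}\label{eq:lower}
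 \hbox{for every } Q, \hbox{ there are at most } \GD(\omega)
 \hbox{ isolated admissible solutions.}
\end{equation}
Let $\omega'$ arise from $\omega$ by deleting a zero in position $l$. For generic
$Q \subseteq e_l^\perp$, the arc equations of $\omega$ are those of $\omega'$ with generic data.
So \eqref{eq:lower} gives $\GD(\omega') \leq \GD(\omega)$. Duality, followed by reversing the
coordinates, reverses $\omega$ and exchanges the two letters. This yields the bound
$\beta_{n-k}$, and it handles the deletion of a one.

(iii) A word with one run is a rotation of $1^k0^{n-k}$, which encodes $\Gr(k,n)$.
For two runs, we may take $\omega = 0^a1^b0^c1^d$. Put $U = E_{n-d+1}$ and
$V = {\rm span}(e_{a+1},\ldots,e_{a+b+c})$. The model consists of the spaces $P = P' \oplus U$,
where $P' \subseteq V$ has dimension $b$. Take $Q$ real and generic. Then $P$ is critical if and
only if $P'$ commutes with the operator $VQV$ on $V$. Its eigenspaces for $1$ and $0$ are
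$V \cap Q$ and $V \cap Q^\perp$, of dimensions $b - \min(a,b)$ and $c - \min(c,d)$. The other
$\min(a,b)+\min(c,d)$ eigenvalues are squared cosines of generic principal angles, so they are simple.

If $P$ is off the cut locus, then $P \cap Q^\perp = P^\perp \cap Q = 0$. Hence $P'$ is spanned
by $V \cap Q$ and $\min(a,b)$ of the eigenvectors for these simple eigenvalues. Conversely, for each
such $P'$, the projection $Q$ is injective on $P'$, and it maps $P' + V^\perp$ onto $Q$. So it
maps $P' \oplus U'$ onto $Q$ for a generic $d$-dimensional subspace $U' \subseteq V^\perp$.
Moving the data by a rotation of $V^\perp$ does not change $VQV$. After a generic such rotation we
may take $U' = U$, and all choices of $P'$ give GD critical points.

(iv) By (i) and (ii), and since $\beta_3 = 10$, it suffices to show that $\GD(101010) \geq 10$.
Let $T = (T_1,T_2,T_3)$ be a generic triple of symmetric $3 \times 3$ matrices with sum zero.
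Consider the following system in $(x,y,z) \in (\PP^2)^3$, which describes the critical points of
a heterogeneous quadratics problem as in \cite[Section 4]{FH}:
\begin{equation}\label{eq:ten}
 x \cdot y = y \cdot z = z \cdot x = 0, \qquad x^TT_1y = y^TT_2z = z^TT_3x = 0 .
\end{equation}
Where no vector is isotropic, the first three equations transversely cut out a smooth threefold.
If one vector is isotropic, they force two of the three points to coincide. This locus is a
union of three surfaces, and it contains the conic $x=y=z$. The last three equations impose three
independent linear conditions on $T$, except on that conic, where they impose two. So, for generic
$T$, all solutions lie on the threefold, and they are isolated and reduced by generic smoothness.
Their number is the B\'ezout number $10$. For $x$ to be an eigenvector of $T_1$, a fourth
independent condition $x^TT_1z = 0$ is needed. Hence this happens at no solution.
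The same holds for $(y,T_2)$ and $(z,T_3)$.

Choose eigenvalues $\lambda_i$ of $T_i$ with $\lambda = \lambda_1+\lambda_2+\lambda_3 \neq 0$.
The matrices $S_i = (\lambda_i\Id - T_i)/\lambda$ have rank two and sum to $\Id$. Write
$S_i = b_{2i-1}b_{2i-1}^T + b_{2i}b_{2i}^T$, and let $Q$ be the column span of the
$6 \times 3$ matrix $B$ with rows $b_1,\ldots,b_6$. For $I = \{1,3,5\}$ and
$(m_1,m_3,m_5) = (Bx,By,Bz)$, the arc equations are equivalent to \eqref{eq:ten}.
The $m_i$ are not isotropic, since $B^TB = \Id$. At each solution, the vectors $S_1x$, $S_2y$, $S_3z$
are nonzero. So a generic rotation of each pair $(b_{2i-1},b_{2i})$ makes all ten solutions
admissible. The claim now follows from \eqref{eq:lower}.
\end{proof}

\end{document}
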